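\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{The second heat coefficient of nonminimal Laplace type operators\\
from constant $3\times3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P=-[g^{\mu\nu}u\,\p_\mu\p_\nu+v^\mu\p_\mu+w]$ act on a vector bundle over a
closed Riemannian manifold, with $u$ a positive invertible endomorphism. Iochum and
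Masson expressed the density $\cR_2$ of its second heat coefficient through spectral
functions of $u$. We give a short proof of their covariant and coordinate formulas,
in every dimension. Two of the spectral functions are Gaussian integrals. The others
follow by writing three operators with constant $3\times3$ coefficients in terms of
two different connections. No term of the parametrix containing a derivative of $u$,
$v$ or $g$ is evaluated.

\medskip\noindent
\emph{Keywords:} heat kernel, nonminimal operator, divided differences, universal
examples. \quad\emph{MSC:} 58J35, 35J47.
\end{abstract}

\section{Introduction}

Let $V$ be a hermitean vector bundle of rank $N$ over a closed Riemannian manifold
$(M,g)$ of dimension $d$. We study the operators on $V$ whose local form is
\begin{equation}\label{P-local}
P=-[\,g^{\mu\nu}u\,\p_\mu\p_\nu+v^\mu\p_\mu+w\,],
\end{equation}
with smooth matrix coefficients and $u$ positive and invertible. The diagonal of the
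heat kernel has an expansion $\sum_{r\ge0}\cR_r(x)\,t^{(r-d)/2}$ as $t\downarrow0$.
For a section $a$ of $\End(V)$, the coefficient of $t^{1-d/2}$ in $\Tr(ae^{-tP})$ is
therefore
\[
a_2(a,P)=\int_M\tr[a(x)\cR_2(x)]\,\mathrm{dvol}_g(x).
\]

Building on \cite{IM17}, Iochum and Masson computed $\cR_2$ in
\cite[Theorems~2.3 and~2.4]{IM18}. They move all derivatives through a Volterra
series, integrate the resulting tensors, which have up to four factors, and collect
the terms. They later shortened this computation by using normal coordinates
\cite{IM19}. On noncommutative tori, where $\cR_2$ is the modular curvature
\cite{CM14,FK13}, such calculations were streamlined by divided differences
\cite{Les17,LM16,GK18}, hypergeometric functions \cite{Liu18} and multiple operator
integrals \cite{NSZ23}. These approaches obtain the coefficients of the derivative
terms by differentiating a resolvent or an exponential and integrating the result.

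Our purpose is to prove both theorems of \cite{IM18} without that calculation. A
constant matrix $u$ has the nonzero covariant derivative $[\phi,u]$ for a connection
$\p+\phi$ with $\phi$ constant. Hence operators with constant coefficients already
detect the derivative terms of a covariant formula, and three of them turn out to be
enough.

Fixing a universal formula by examples is Gilkey's method \cite{Gil95}. The closest
earlier statement is \cite[Proposition~2.6]{IM18}. There, independence of the
connection is shown to impose relations on the spectral functions already computed,
and these relations reduce them to three, two of which multiply derivatives of $u$.
The new point here is that the same invariance, used in the opposite direction and
together with continuity, determines every derivative term from the two terms without
derivatives.

Section~\ref{sec-method} contains the method and the statements, and
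Section~\ref{sec-applications} two applications. The proofs are completed in
Section~\ref{sec-details}. Appendix~\ref{sec-comparison} expands our spectral
functions into the expressions printed in \cite{IM18}.

\section{Method and results}\label{sec-method}

\subsection{Notations and classical facts}

Let $\nabla$ be any connection on $V$, not necessarily unitary, coupled to the
Levi-Civita connection. Indices are moved with $g$. We write
\begin{equation}\label{P-cov}
P=-(\nabla^\mu u\nabla_\mu+p^\mu\nabla_\mu+q)
 =-(u\nabla^\mu\nabla_\mu+n^\mu\nabla_\mu+q),
\qquad n^\mu:=p^\mu+(\nabla^\mu u),
\end{equation}
the variable $n^\mu$ being that of \cite{IM19}. In a chart, put
$\alpha_\mu:=g_{\rho\sigma}\p_\mu g^{\rho\sigma}$ and $\beta^\mu:=\p_\nu g^{\mu\nu}$.
The Christoffel symbols satisfy
\[
\Gamma^\rho_{\rho\mu}=-\tfrac12\alpha_\mu,\qquad
\Gamma^\mu:=g^{\rho\sigma}\Gamma^\mu_{\rho\sigma}=\tfrac12\alpha^\mu-\beta^\mu .
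\]
If $\nabla_\mu=\p_\mu+A_\mu$ in a local frame, then \eqref{P-local} and
\eqref{P-cov} are related by
\begin{equation}\label{vw-nq}
v^\mu=n^\mu+2uA^\mu-\Gamma^\mu u,\qquad
w=q+n^\mu A_\mu+u\,[\,g^{\mu\nu}(\p_\mu A_\nu+A_\mu A_\nu)-\Gamma^\mu A_\mu\,].
\end{equation}

Let $E_r$ be the spectral projections of $u(x)$. For a function $F$ on
$(0,\infty)^{k+1}$, set
\[
F\ev{B_1,\dots,B_k}:=\sum_{r_0,\dots,r_k\in\operatorname{sp}u(x)}
F(r_0,\dots,r_k)\,E_{r_0}B_1E_{r_1}\cdots B_kE_{r_k}.
\]

The divided differences of a smooth function $\psi$ are given by the
Hermite--Genocchi formula
\begin{equation}\label{Genocchi}
\psi[r_0,\dots,r_k]=\int_{\Delta_k}\psi^{(k)}(\bar r)\,\dd s,
\qquad \bar r:=s_0r_0+\dots+s_kr_k,
\end{equation}
where $\Delta_k$ is the standard simplex, of volume $1/k!$; see \cite{dB05}. They are
symmetric and continuous, and
$\psi[r_0,r_1,\dots]=(\psi[r_0,\dots]-\psi[r_1,\dots])/(r_0-r_1)$. For entire $\psi$
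they equal $\frac1{2\pi i}\oint\psi(\lambda)\prod_j(\lambda-r_j)^{-1}\dd\lambda$.
As in \cite{NSZ23}, we fix a primitive $f$ of $r^{-d/2}$ on $(0,\infty)$. We also put
$h(r):=rf(r)$, so that the Leibniz rule reads
\begin{equation}\label{Leibniz}
h[r_0,\dots,r_k]=r_0\,f[r_0,\dots,r_k]+f[r_1,\dots,r_k].
\end{equation}

We use two classical facts about heat kernels. The first is Seeley's local formula
\cite{See67}, \cite[\S\S1.7--1.8]{Gil95}. In any chart and any frame, write
$e^{-ix\cdot\xi}Pe^{ix\cdot\xi}=H+K+P$, with
\[
H:=|\xi|_g^2\,u,\qquad K:=-i\xi_\mu(v^\mu+2g^{\mu\nu}u\,\p_\nu),
\qquad\text{and put}\quad b:=(\lambda-H)^{-1}.
\]
Then
\begin{equation}\label{Seeley}
\cR_2=\frac{(\det g_{\mu\nu})^{-1/2}}{(2\pi)^d}\int_{\R^d}\dd\xi\;
\frac1{2\pi i}\oint e^{-\lambda}\,(bPb+bKbKb)\,\dd\lambda .
\end{equation}
Here derivatives act on the factors to their right, and the contour runs
counterclockwise around the spectrum of $H$. The second fact concerns the scalar
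Laplacian \cite{MS67}: with $R$ the scalar curvature,
\begin{equation}\label{scalar}
e^{t\nabla^\mu\nabla_\mu}(x,x)=(4\pi t)^{-d/2}\big(1+\tfrac16Rt+O(t^2)\big).
\end{equation}

\subsection{The method}

Given three functions $F_w,F_{\p v},F_{\p\p u}$ of two variables and four functions
$F_{v,v},F_{\p u,v},F_{v,\p u},F_{\p u,\p u}$ of three variables, define
\begin{equation}\label{def-S}
\begin{aligned}
\cS_\nabla(n,q):={}&F_w\ev{q}+F_{\p v}\ev{\nabla_\mu n^\mu}
 +g^{\mu\nu}F_{\p\p u}\ev{\nabla_\mu\nabla_\nu u}+F_{v,v}\ev{n^\mu,n_\mu}\\
&+F_{\p u,v}\ev{\nabla_\mu u,n^\mu}+F_{v,\p u}\ev{n^\mu,\nabla_\mu u}
 +g^{\mu\nu}F_{\p u,\p u}\ev{\nabla_\mu u,\nabla_\nu u}.
\end{aligned}
\end{equation}
The same expression with $(\p_\mu,v^\mu,w)$ in place of $(\nabla_\mu,n^\mu,q)$ is
denoted by $\cS_\p(v,w)$. The first step reads off from \eqref{Seeley} the form of
the answer and its two terms without derivatives.

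\begin{lemma}\label{lem-form}
There are seven continuous functions $F$, depending only on $d$, such that for all
$M$, $g$, $V$, $P$ and $\nabla$,
\begin{equation}\label{R2-form}
(4\pi)^{d/2}\,\cR_2=\tfrac16R\,u^{1-d/2}+\cS_\nabla(n,q).
\end{equation}
Moreover $F_w=f[r_0,r_1]$ and $F_{v,v}=\frac1d f[r_0,r_1,r_2]$.
\end{lemma}

\begin{proof}
Take normal coordinates centered at a point $x$, and a frame parallel along the rays
from $x$. At $x$ we have $g^{\mu\nu}=\delta^{\mu\nu}$, $\p g=0$, $A_\mu=0$ and
$\p_\mu A_\nu+\p_\nu A_\mu=0$. By \eqref{vw-nq}, at this point,
\begin{equation}\label{at-x}
\begin{gathered}
v^\mu=n^\mu,\qquad w=q,\qquad \p_\mu v^\mu=\nabla_\mu n^\mu-(\p_\mu\Gamma^\mu)\,u,\\
\p_\mu u=\nabla_\mu u,\qquad g^{\mu\nu}\p_\mu\p_\nu u=\nabla^\mu\nabla_\mu u .
\end{gathered}
\end{equation}

Give weight one to $\p$ and $v$, and weight two to $w$. Then $bPb+bKbKb$ has weight
two. By the product rule and $\p_\mu b=b(\p_\mu H)b$, its value at $x$ is a universal
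finite sum of products. Apart from $b$, $u$ and components of $\xi$, each product
contains exactly one of the following:
\begin{itemize}
\item[(a)] a second derivative of $g$;
\item[(b)] one factor $w$, $\p_\mu v^\nu$ or $\p_\mu\p_\nu u$;
\item[(c)] two factors taken among the $v^\mu$ and the $\p_\mu u$.
\end{itemize}
In (b) and (c), the two indices, if present, are contracted with each other in the
terms from $bPb$, and with $\xi\otimes\xi$ in the terms from $bKbKb$. Otherwise $\xi$
enters only through $|\xi|^2$. Averaging over the directions of $\xi$ replaces
$\xi_\mu\xi_\nu$ by $|\xi|^2\delta_{\mu\nu}/d$, and leaves only the seven
contractions that occur in $\cS_\p(v,w)$.

Now replace $u$ by $\sum_r rE_r$ and $b$ by $\sum_r(\lambda-r|\xi|^2)^{-1}E_r$. Each
$\lambda$-integral becomes a divided difference of $e^{-\lambda}$ at nodes
$r_j|\xi|^2$, possibly repeated. By \eqref{Genocchi} it is continuous in the $r_j$
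and bounded by $e^{-|\xi|^2\min_jr_j}$. So each $\xi$-integral converges to a
continuous function of the $r_j$, and in cases (b) and (c) this function depends only
on $d$. Together with \eqref{at-x}, this gives
\[
(4\pi)^{d/2}\,\cR_2(x)=\Phi(u)+\cS_\nabla(n,q).
\]
The scalar function $\Phi$ collects the terms (a) and the term in
$(\p_\mu\Gamma^\mu)u$, so it depends only on the metric near $x$. For the scalar
operator $P=-r\nabla^\mu\nabla_\mu$ with constant $r>0$, the term $\cS_\nabla$
vanishes, and \eqref{scalar} gives $\Phi(r)=\frac16R\,r^{1-d/2}$.

Finally, the only product containing $w$ is $-bwb$, and the only one containing two
factors $v$ is $-b(\xi_\mu v^\mu)b(\xi_\nu v^\nu)b$. By \eqref{Genocchi} and
$f''(r)=-\frac d2r^{-d/2-1}$,
\begin{align*}
F_w&=\pi^{-d/2}\int_{\Delta_1}\!\int_{\R^d}e^{-\bar r|\xi|^2}\,\dd\xi\,\dd s
 =\int_{\Delta_1}\bar r^{\,-d/2}\,\dd s=f[r_0,r_1],\\
F_{v,v}&=-\pi^{-d/2}\int_{\Delta_2}\!\int_{\R^d}\xi_1^2\,e^{-\bar r|\xi|^2}\,\dd\xi\,\dd s
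 =-\tfrac12\int_{\Delta_2}\bar r^{\,-d/2-1}\,\dd s=\tfrac1d f[r_0,r_1,r_2].\qedhere
\end{align*}
\end{proof}

The second step uses the fact that the left side of \eqref{R2-form} does not involve
$\nabla$.

\begin{proposition}\label{prop-relations}
For all $r_0,r_1,r_2>0$, the functions of Lemma~\ref{lem-form} satisfy
\begin{align}
2r_0F_{v,v}&=F_{\p v}+(r_1-r_0)F_{\p u,v},\label{rel1}\\
F_w+2r_1F_{v,v}&=-F_{\p v}+(r_2-r_1)F_{v,\p u},\label{rel2}\\
r_0F_w+4r_0r_1F_{v,v}&=(r_0-2r_1+r_2)F_{\p\p u}+(r_1-r_0)(r_2-r_1)F_{\p u,\p u},
\label{rel3}
\end{align}
where functions of two variables are taken at $(r_0,r_2)$, and functions of three
variables at $(r_0,r_1,r_2)$.
\end{proposition}

\begin{proof}
On the trivial bundle of rank $3$ over a flat torus, take
$u=\operatorname{diag}(r_0,r_1,r_2)$ and two constant matrices $\phi,y$. Let
$\nabla_1=\p_1+\phi$ and $\nabla_\mu=\p_\mu$ for $\mu>1$, and consider
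\[
P=-\big(u\,\p^\mu\p_\mu+(y+2u\phi)\,\p_1+y\phi+u\phi^2\big)
 =-\big(u\nabla^\mu\nabla_\mu+y\nabla_1\big).
\]
Apply \eqref{R2-form} first with the trivial connection, then with $\nabla$. Writing
$u':=\nabla_1u=[\phi,u]$, we get
\begin{multline*}
F_w\ev{y\phi+u\phi^2}+F_{v,v}\ev{y+2u\phi,\,y+2u\phi}
=F_{\p v}\ev{[\phi,y]}+F_{\p\p u}\ev{[\phi,u']}+F_{v,v}\ev{y,y}\\
+F_{\p u,v}\ev{u',y}+F_{v,\p u}\ev{y,u'}+F_{\p u,\p u}\ev{u',u'}.
\end{multline*}
Let $e_{ij}$, $0\le i,j\le2$, be the matrix units, so that
$[e_{ij},u]=(r_j-r_i)e_{ij}$. For strictly upper triangular $B$ and $C$, the $(0,2)$
entries of $F\ev{B}$ and $F\ev{B,C}$ are $F(r_0,r_2)B_{02}$ and
$F(r_0,r_1,r_2)B_{01}C_{12}$, whether or not the $r_i$ are distinct. The $(0,2)$
entry of the identity above is then \eqref{rel1}, \eqref{rel2} and \eqref{rel3} for
the respective choices
\[
(\phi,y)=(e_{01},e_{12}),\qquad(e_{12},e_{01}),\qquad(e_{01}+e_{12},0).\qedhere
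\]
\end{proof}

The left sides of these relations are known. As functions of $r_1$, the right sides
are Newton interpolation formulas with remainder, at the nodes $r_0$, at $r_2$, and
at both. This determines the five remaining functions.

\subsection{The results for $a_2(a,P)$}

\begin{theorem}[Covariant formula]\label{thm-cov}
For $P$ given by \eqref{P-cov}, formula \eqref{R2-form} holds with
\begin{equation}\label{list-F}
\begin{aligned}
F_w&=f[r_0,r_1], & F_{v,v}&=\tfrac1d\,f[r_0,r_1,r_2],\\
F_{\p v}&=\tfrac2d\,r_0\,f[r_0,r_0,r_1], & F_{\p u,v}&=\tfrac2d\,r_0\,f[r_0,r_0,r_1,r_2],\\
F_{\p\p u}&=-\tfrac2d\,r_0\,h[r_0,r_0,r_1,r_1],\qquad
 & F_{v,\p u}&=-\tfrac2d\,h[r_0,r_1,r_2,r_2],\\
&& F_{\p u,\p u}&=-\tfrac4d\,r_0\,h[r_0,r_0,r_1,r_2,r_2].
\end{aligned}
\end{equation}
Equivalently, in terms of $(u,p^\mu,q)$,
\begin{align*}
(4\pi)^{d/2}\,\cR_2={}&\tfrac16R\,u^{1-d/2}+G_q\ev{q}
 +G_{\nabla\nabla u}\ev{\nabla^\mu\nabla_\mu u}+G_{\nabla p}\ev{\nabla_\mu p^\mu}
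 +G_{\nabla u,\nabla u}\ev{\nabla^\mu u,\nabla_\mu u}\\
&+G_{p,\nabla u}\ev{p^\mu,\nabla_\mu u}+G_{\nabla u,p}\ev{\nabla_\mu u,p^\mu}
 +G_{p,p}\ev{p^\mu,p_\mu},
\end{align*}
where
\begin{gather*}
G_q=F_w,\qquad G_{\nabla p}=F_{\p v},\qquad
G_{\nabla\nabla u}=F_{\p\p u}+F_{\p v},\qquad G_{p,p}=F_{v,v},\\
G_{p,\nabla u}=F_{v,\p u}+F_{v,v},\qquad G_{\nabla u,p}=F_{\p u,v}+F_{v,v},\\
G_{\nabla u,\nabla u}=F_{\p u,\p u}+F_{v,\p u}+F_{\p u,v}+F_{v,v}.
\end{gather*}
\end{theorem}

\begin{theorem}[Coordinate formula]\label{thm-coord}
For $P$ given by \eqref{P-local}, in any chart and frame,
\[
(4\pi)^{d/2}\,\cR_2=\alpha\,u^{1-d/2}+F^\mu_{\p u}\ev{\p_\mu u}+F_{v,\mu}\ev{v^\mu}
+\cS_\p(v,w),
\]
with the functions \eqref{list-F} in $\cS_\p$, and
\begin{gather*}
F^\mu_{\p u}=-\Gamma^\mu F_{\p\p u},\qquad
F_{v,\mu}=-\tfrac12\alpha_\mu F_{\p v}-\tfrac12\Gamma_\mu F_w,\\
\alpha=\tfrac13\p_\mu\beta^\mu-\tfrac1{12}T_0+\tfrac1{48}\alpha_\mu\alpha^\mu
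+\tfrac1{24}T_1-\tfrac1{12}\alpha_\mu\beta^\mu+\tfrac1{12}T_2-\tfrac14\beta_\mu\beta^\mu .
\end{gather*}
Here $T_0:=g^{\mu\nu}g_{\rho\sigma}\p_\mu\p_\nu g^{\rho\sigma}$,
$T_1:=g^{\mu\nu}g_{\rho\sigma}g_{\tau\omega}(\p_\mu g^{\rho\tau})(\p_\nu g^{\sigma\omega})$
and $T_2:=g_{\rho\sigma}(\p_\mu g^{\nu\rho})(\p_\nu g^{\mu\sigma})$.
\end{theorem}

These are Theorems~2.4 and~2.3 of \cite{IM18}, respectively. The list \eqref{list-F}
needs no separate interpretation at repeated eigenvalues or in dimension two, where
$f=\ln$.

\section{Two direct applications}\label{sec-applications}

\subsection{Dimension four}

For $d=4$ take $f(r)=-1/r$. Then $h$ is constant, so
$F_{\p\p u}=F_{v,\p u}=F_{\p u,\p u}=0$. Since
$f[r_0,\dots,r_k]=(-1)^{k+1}/(r_0\cdots r_k)$, we recover \cite[Corollary~2.9]{IM18}:
\[
16\pi^2\,\cR_2=\tfrac16R\,u^{-1}+u^{-1}\big[\,q-\tfrac12\nabla_\mu n^\mu
+\tfrac14(2\nabla_\mu u-n_\mu)\,u^{-1}n^\mu\,\big]u^{-1}.
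\]

\subsection{Conformally rescaled Laplacians}

Let $P=-k\nabla^\mu\nabla_\mu k$ with $k$ positive and invertible, and put $u=k^2$.
Then $kPk^{-1}=-u\nabla^\mu\nabla_\mu$, an operator also used in \cite{Liu18}, for
which $n=q=0$. In every dimension, therefore,
\[
(4\pi)^{d/2}\,\cR_2=\tfrac16R\,u^{1-d/2}
+k^{-1}\big(F_{\p\p u}\ev{\nabla^\mu\nabla_\mu u}
+F_{\p u,\p u}\ev{\nabla^\mu u,\nabla_\mu u}\big)\,k .
\]

\section{Details of the proofs}\label{sec-details}

\begin{proof}[Proof of Theorem~\ref{thm-cov}]
Lemma~\ref{lem-form} gives $F_w$ and $F_{v,v}$. By continuity, it suffices to find
the other functions at distinct arguments. Fix $r_0\ne r_2$ and regard
\eqref{rel1}--\eqref{rel3} as identities between functions of the middle variable,
now called $r$. By \eqref{Leibniz}, their left sides are
\[
L_1(r)=\tfrac2d\,r_0\,f[r_0,r,r_2],\qquad
L_2(r)=\tfrac2d\,h[r_0,r,r_2]+c_2,\qquad
L_3(r)=\tfrac4d\,r_0\,h[r_0,r,r_2]+c_3,
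\]
with $c_2$ and $c_3$ independent of $r$. The right sides show that
\begin{gather*}
L_1(r_0)=F_{\p v},\qquad L_1[r_0,r_1]=F_{\p u,v},\qquad L_2[r_1,r_2]=-F_{v,\p u},\\
L_3[r_0,r_2]=-2F_{\p\p u},\qquad L_3[r_0,r_1,r_2]=-F_{\p u,\p u},
\end{gather*}
with arguments as in Proposition~\ref{prop-relations}. The divided difference of
$r\mapsto\psi[r_0,r,r_2]$ at some nodes is obtained by putting those nodes in place
of $r$. So these five equalities are the remaining entries of \eqref{list-F}. The
second form of the theorem follows by substituting $n^\mu=p^\mu+\nabla^\mu u$ in
\eqref{def-S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-coord}]
Choose a connection with $A_\mu=0$ near the given point. By \eqref{vw-nq}, $q=w$ and
$n^\mu=v^\mu+\Gamma^\mu u$. With
$\kappa:=\p_\mu\Gamma^\mu-\frac12\alpha_\mu\Gamma^\mu$, we have
\[
\nabla^\mu\nabla_\mu u=g^{\mu\nu}\p_\mu\p_\nu u-\Gamma^\mu\p_\mu u,\qquad
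\nabla_\mu n^\mu=\p_\mu v^\mu-\tfrac12\alpha_\mu v^\mu+\Gamma^\mu\p_\mu u+\kappa u .
\]
Insert this in \eqref{R2-form}. Using $E_ru=rE_r$,
$F_{\p v}(r,r)=-\frac12r^{-d/2}$ and $F_{v,v}(r,r,r)=-\frac14r^{-d/2-1}$, we obtain
the stated formula with
\begin{align*}
F_{v,\mu}&=-\tfrac12\alpha_\mu F_{\p v}
 +\Gamma_\mu\big\{r_0F_{v,v}(r_0,r_0,r_1)+r_1F_{v,v}(r_0,r_1,r_1)\big\},\\
F^\mu_{\p u}&=-\Gamma^\mu F_{\p\p u}
 +\Gamma^\mu\big\{F_{\p v}+r_1F_{\p u,v}(r_0,r_1,r_1)+r_0F_{v,\p u}(r_0,r_0,r_1)\big\},\\
\alpha&=\tfrac16R-\tfrac12\kappa-\tfrac14\Gamma_\mu\Gamma^\mu
 =\tfrac16R-\tfrac14\p_\mu\alpha^\mu+\tfrac12\p_\mu\beta^\mu
 +\tfrac1{16}\alpha_\mu\alpha^\mu-\tfrac14\beta_\mu\beta^\mu .
\end{align*}
The first brace equals $-\frac12F_w$, by \eqref{rel2} at $(r_0,r_1,r_1)$ and
$F_{\p v}=2r_0F_{v,v}(r_0,r_0,r_1)$. The second equals
\[
\tfrac2d\,r_0\big(f[r_0,r_0,r_1]+r_1f[r_0,r_0,r_1,r_1]-h[r_0,r_0,r_1,r_1]\big),
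\]
which vanishes by \eqref{Leibniz}.

It remains to write $R$ in coordinates. Put
\[
Q:=g^{\mu\nu}\Gamma^\rho_{\mu\sigma}\Gamma^\sigma_{\nu\rho}
=-\tfrac12(\p_\rho g^{\mu\nu})\Gamma^\rho_{\mu\nu}=\tfrac12T_2-\tfrac14T_1,
\]
where we used $\nabla g=0$ and then the definition of $\Gamma^\rho_{\mu\nu}$. Term by
term,
\begin{align*}
R&=g^{\mu\nu}\p_\rho\Gamma^\rho_{\mu\nu}-g^{\mu\nu}\p_\nu\Gamma^\rho_{\rho\mu}
 +\Gamma^\rho_{\rho\mu}\Gamma^\mu-Q\\
&=(\p_\mu\Gamma^\mu+2Q)+\tfrac12(\p_\mu\alpha^\mu-\alpha_\mu\beta^\mu)
 -\tfrac12\alpha_\mu\Gamma^\mu-Q
 =\p_\mu(\alpha^\mu-\beta^\mu)-\tfrac14\alpha_\mu\alpha^\mu+Q .
\end{align*}
Together with $\p_\mu\alpha^\mu=\alpha_\mu\beta^\mu+T_0-T_1$, this gives the stated
value of $\alpha$.
\end{proof}

\section{Conclusion}

Once its general form is known, $\cR_2$ is determined in every dimension by the
scalar Laplacian, two Gaussian integrals, and one matrix entry for each of three
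constant coefficient operators. The argument also explains the shape of the answer:
the spectral functions of the derivative terms are coefficients and remainders in
Newton interpolation of $f[r_0,\cdot\,,r_2]$ and $h[r_0,\cdot\,,r_2]$. We have not
examined how much of the coefficient $\cR_4$, computed in \cite{IM19}, can be
obtained in the same way.

\appendix
\section{Comparison with the previous expressions}\label{sec-comparison}

In \cite{IM18} the spectral functions are written in terms of
$I_{d/2,1}(r_i,r_j)=\int_0^1((1-s)r_i+sr_j)^{-d/2}\dd s$. By \eqref{Genocchi} this is
$f[r_i,r_j]$, which we abbreviate to $I_{ij}$. The recursion for divided differences
gives
\begin{gather*}
F_w=I_{01},\qquad F_{v,v}=\frac{I_{01}-I_{02}}{d(r_1-r_2)},\qquad
F_{\p v}=2r_0\,\frac{I_{00}-I_{01}}{d(r_0-r_1)},\\
F_{\p u,v}=\frac{2r_0}d\sum_{j=0}^2\frac{I_{0j}}{\prod_{k\ne j}(r_j-r_k)} .
\end{gather*}
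Relation \eqref{rel3} at $(r_0,r_0,r_1)$ reads
$(r_1-r_0)F_{\p\p u}=r_0(F_w+2F_{\p v})$, that is,
\[
F_{\p\p u}=-r_0\,\frac{4r_0I_{00}+\big((d-4)r_0-d\,r_1\big)I_{01}}{d(r_0-r_1)^2}.
\]
Solving \eqref{rel2} and \eqref{rel3} for their last terms, and collecting the
coefficients of $I_{00}$, $I_{01}$ and $I_{02}$, gives
\begin{align*}
F_{v,\p u}={}&-\frac{2r_0I_{00}}{d(r_0-r_2)(r_1-r_2)}-\frac{2r_1I_{01}}{d(r_1-r_2)^2}\\
&-\frac{(d-4)r_0r_1-(d-2)(r_0+r_1)r_2+d\,r_2^2}{d(r_0-r_2)(r_1-r_2)^2}\,I_{02},\\[2mm]
F_{\p u,\p u}={}&\frac{4r_0}{d(r_0-r_1)(r_0-r_2)^2(r_1-r_2)^2}
\Big[r_0(r_1-r_2)(r_0-2r_1+r_2)I_{00}+r_1(r_0-r_2)^2I_{01}\\
&+\tfrac12(r_0-r_1)\big((d-4)r_0r_1-(d-2)r_0r_2-d\,r_1r_2+(d+2)r_2^2\big)I_{02}\Big].
\end{align*}
For the last coefficient we used
\[
r_1(r_0-r_2)^2+r_0(r_1-r_2)(r_0-2r_1+r_2)=(r_0-r_1)(2r_0r_1-r_0r_2-r_2^2).
\]
Together with $F^\mu_{\p u}$ and $F_{v,\mu}$ from Theorem~\ref{thm-coord}, these are
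exactly the functions listed after \cite[Theorem~2.3]{IM18}.

\end{document}
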